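\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{On the mixing time of the lattice walk in a convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the mixing time from a warm start of the nearest-neighbour walk on the integer points of a convex body $K\subset\R^n$. If $K$ contains a Euclidean ball whose radius is a sufficiently large constant multiple of $n$, then the number of steps needed to come within a fixed small total variation distance of the uniform distribution is $\Theta(n/\psi^2)$, where $\psi$ is the Cheeger constant of $K$. The upper bound also holds for coordinate Hit-and-Run on the integer points. The classical analysis of such walks, which compares each lattice point with the cube around it, needs a radius of order $n^{3/2}$. The order $n$ is optimal: with radius $o(n)$, every connected component of the walk may contain a vanishing fraction of the integer points.
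\end{abstract}

\section{Introduction}

\subsection{Background}

The simplest way to look for a random integer point of a convex body $K\subset\R^n$ is the \emph{lattice walk}: change a random coordinate by $\pm1$, unless this leads out of $K$. Its heat-bath version, \emph{lattice coordinate Hit-and-Run}, replaces the chosen coordinate by a uniformly random admissible value. After a change of basis, these are also the walks that move by the elements of a lattice basis among the nonnegative integer solutions of a linear system. They are used in statistics~\cite{HAT12} when a Markov basis in the sense of Diaconis and Sturmfels~\cite{DS98} is too hard to compute. In general the walks are not even connected, so some condition on $K$ is needed.

Walks on grids were the basis of the first polynomial time volume algorithms, due to Dyer, Frieze and Kannan~\cite{DFK91}, Lov\'asz and Simonovits~\cite{LS90}, and Applegate and Kannan~\cite{AK91}; see also~\cite{FKP94}. There the mesh can be chosen freely. It is taken so small that thickening the body by one grid cell changes its volume by at most a bounded factor, and each grid point is then compared with its cell. For the unit mesh this is guaranteed when $K$ contains a Euclidean ball with radius of order $n^{3/2}$, and it fails for smaller balls. Indeed, if $K$ is itself a ball of radius $r$, with $n\ll r\ll n^{3/2}$, then only an $\exp(-\Theta(n^{3/2}/r))$ fraction of its points are centres of unit cubes contained in $K$.

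Kannan and Vempala~\cite{KV97} showed that integer points can be sampled well below this scale, in any polytope with $m$ facets that contains a ball of radius $\Omega(n\sqrt{\log m})$. Their algorithm does not walk on the lattice. It samples a real point from a slightly larger polytope and rounds it at random. Coordinate Hit-and-Run on the real points of a convex body is also known to mix in polynomial time~\cite{NS22,LV23,NRS23}, but those proofs use steps that are very short compared with the inradius. To our knowledge, it has not been known whether the walks on the integer points of a general convex body mix rapidly at the Kannan--Vempala scale, or at any radius $o(n^{3/2})$.

\subsection{Our contribution}

We show that both walks mix rapidly from a warm start as soon as the inradius is large compared with $n$. There is no assumption on the number of facets and no logarithmic factor. Write $\Omega=K\cap\Z^n$, let $\pi$ be the uniform distribution on $\Omega$, and let $\psi(K)$ be the Cheeger constant of the continuous body $K$ (see Section~\ref{sec:iso}). A distribution $\mu_0$ on $\Omega$ is \emph{$M$-warm} if $\mu_0\le M\pi$. Our main result is as follows; Theorem~\ref{thm:main} is a more general form.

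\begin{theorem}\label{thm:intro}
There is an absolute constant $C$ with the following property. Let $M\ge1$ and $0<\eps<1$, and let $K\subset\R^n$ be a convex body containing a Euclidean ball of radius $CMn/\eps$. Let $\mu_t$ be the distribution after $t$ steps of the lattice walk, or of lattice coordinate Hit-and-Run, from an $M$-warm start. Then $d_{TV}(\mu_t,\pi)\le\eps$ for all
\[
t\ge\frac{CMn}{\eps^2\,\psi(K)^2}.
\]
\end{theorem}

The quantity $1/\psi(K)$ is at most a constant times the diameter of $K$~\cite{KLS95}. By a theorem of Klartag~\cite{Kla23}, it is also $O(\sqrt{\lambda\log(n+1)})$, where $\lambda$ is the largest eigenvalue of the covariance matrix of $K$.

For constant $M$ and $\eps$, both hypotheses of Theorem~\ref{thm:intro} have the right order. The lattice walk needs $\Omega(n/\psi(K)^2)$ steps on \emph{every} convex body whose inradius is a large enough multiple of $n$ (Theorem~\ref{thm:time}). As for the radius, Theorem~\ref{thm:radius} gives polytopes with $2n-2$ facets, containing a ball of radius $r$, on which the error from a $2$-warm start never falls below a constant times $\min\{1,n^2/r^2\}$. When $r=o(n)$, every connected component of these examples has mass $o(1)$.

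The theorem applies directly to walks by a lattice basis. Suppose that $\{x\ge0:Ax=b\}$ is bounded and has an integer point $x_0$, and that the $d$ columns of $L$ form a basis of the integer kernel of $A$. Let $L_j$ be the $j$th row of $L$. If some real solution satisfies $x_j\ge r\|L_j\|_2$ for all $j$, then $\{z\in\R^d:x_0+Lz\ge0\}$ contains a ball of radius $r$. So for $r\ge CMd/\eps$, adding and subtracting columns of $L$ reaches error $\eps$ from an $M$-warm start, whether or not these moves connect all the integer solutions.

\subsection{Technical overview and discussion}

We use the scheme of Lov\'asz~\cite{Lov99}, in which distributions attached to nearby points overlap and isoperimetry then rules out bottlenecks. The one-step distributions of a coordinate walk have no such overlap. Narayanan and Srivastava~\cite{NS22} dealt with this in the continuous setting by proving overlap, on an inner part of the body, for an auxiliary kernel that moves all coordinates, and then comparing that kernel with single-coordinate moves. Our proof has this structure too. The auxiliary kernel, studied in Section~\ref{sec:kernel}, is a smoothed form of the randomized rounding of Kannan and Vempala~\cite{KV97}.

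Rounding moves a point by a distance of order $\sqrt n$, so we cannot ask that all its outcomes stay in $K$. We ask only that a small constant fraction of them leave. By a comparison with Gaussian noise, this holds on a \emph{convex} subset of $K$ that misses only an $O(n/r)$ fraction of the volume.

The main difficulty is the comparison with single steps. Given a function $f$ on $\Omega$, it is natural to average $f$ over the rounding and apply a continuous Poincar\'e inequality. But the outcomes outside $K$ contribute to the gradient of this average, and their contribution is then multiplied by $1/\psi(K)$. Joining the outcomes by lattice paths instead costs an extra factor of $n$ in the mixing time. We avoid both losses by working with the \emph{quantiles} of $f$ under rounding. Section~\ref{sec:quantiles} bounds the gaps between quantiles using only edges inside $K$, with constants independent of the dimension. The proof uses a cutoff built from the distance to a convex set, together with the one-sided gradient bound for convex functions familiar from the concentration of product measures~\cite{Led97}. Section~\ref{sec:poincare} combines this with isoperimetry to give a weak Poincar\'e inequality, of the general type studied in~\cite{RW01}. The mixing bound follows in Section~\ref{sec:mixing}, and the lower bounds are proved in Section~\ref{sec:lower}.

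Two questions are not settled here. First, for $r\gg n$ the worst-case error that remains after arbitrarily many steps lies between constant multiples of $n^2/r^2$ and $n/r$, and we do not determine its order. Second, we prove nothing about a start at the centre of the inscribed ball. A bound for all starting points is impossible, since the examples of Theorem~\ref{thm:radius} are disconnected however large $r$ is.

\section{Preliminaries}

\paragraph{Notation}
The letters $c$ and $C$ stand for positive absolute constants whose values may change between occurrences. We write $|x|$ for the Euclidean norm, $\B$ for the unit ball, and $G$ for a standard Gaussian vector in $\R^n$. A convex body is compact and has nonempty interior, and $\mu_L$ is the uniform probability measure on a convex body $L$. Throughout,
\[
s=s(K)=\frac{\vol_{n-1}(\partial K)}{\vol(K)}.
\]
If $K$ contains a ball of radius $r$, then decomposing $K$ into cones from its centre gives $s\le n/r$. The proofs of the upper bound use the inradius only through this inequality.

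\subsection{The two walks}

A step of the lattice walk from $z\in\Omega$ picks $i\in\{1,\dots,n\}$ uniformly and proposes $z-e_i$, $z$ or $z+e_i$ with probabilities $1/4$, $1/2$ and $1/4$. The proposal is accepted if it lies in $K$. A step of lattice coordinate Hit-and-Run picks $i$ uniformly and moves to a uniform point of $\Omega\cap(z+\Z e_i)$. We denote the two transition operators by $P$ and $H$.

An \emph{edge} is an unordered pair of points of $\Z^n$ at distance $1$. Let $E(\Omega)$ be the set of edges with both ends in $\Omega$, and for $f:\Omega\to\R$ put
\[
Q(f)=\frac1{|\Omega|}\sum_{\{z,z'\}\in E(\Omega)}\bigl(f(z)-f(z')\bigr)^2.
\]

\begin{lemma}\label{lem:dirichlet}
The operators $P$ and $H$ are self-adjoint and positive semidefinite on $L^2(\pi)$, and
\[
\langle f,(I-H)f\rangle\ \ge\ \langle f,(I-P)f\rangle=\frac{Q(f)}{4n}.
\]
\end{lemma}

\begin{proof}
The matrix $P$ is symmetric, has diagonal entries at least $1/2$, and equals $1/(4n)$ on $E(\Omega)$. This gives the claims about $P$. The operator $H$ is an average of $n$ orthogonal projections. By convexity, an axis-parallel line meets $\Omega$ in a path. If $\bar f$ is the mean of $f$ on such a path, then the sum of $(f(z)-f(z'))^2$ over its edges is at most $4\sum_z(f(z)-\bar f)^2$. Summing over all lines gives the inequality.
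\end{proof}

\subsection{Isoperimetry}\label{sec:iso}

The Cheeger constant $\psi(L)$ of a convex body $L$ is the largest number such that
\begin{equation}\label{eq:cheeger}
\psi(L)\,\inf_{m\in\R}\int|u-m|\,d\mu_L\le\int|\nabla u|\,d\mu_L
\end{equation}
for all Lipschitz $u:\R^n\to\R$. We need the following theorem of E.~Milman.

\begin{theorem}[{\cite[Theorem 1.5]{Mil09}}]\label{thm:milman}
There is an absolute constant $c_1\in(0,1]$ such that for every convex body $L$ there is a $1$-Lipschitz function $u$ with $\inf_m\int|u-m|\,d\mu_L\ge c_1/\psi(L)$.
\end{theorem}

\begin{proposition}\label{prop:iso}
Let $L$ and $K$ be convex bodies.
\begin{enumerate}
\item[(i)] If $A,B\subseteq L$ are measurable and at distance at least $d>0$, then
\[
\mu_L\bigl(L\setminus(A\cup B)\bigr)\ge d\,\psi(L)\min\{\mu_L(A),\mu_L(B)\}.
\]
\item[(ii)] If $L\subseteq K$ and $\vol(L)\ge\vol(K)/2$, then $\psi(L)\ge c\,\psi(K)$.
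\item[(iii)] $\psi(K)\le s(K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), we may assume $A\ne\emptyset$. Apply \eqref{eq:cheeger} to $u=\min\{1,\dist(\cdot,A)/d\}$. This function is $0$ on $A$ and $1$ on $B$, and its gradient vanishes almost everywhere on both sets.

For (ii), take $u$ from Theorem~\ref{thm:milman}. Since $\mu_L\le2\mu_K$, inequality \eqref{eq:cheeger} for $K$ gives $c_1/\psi(L)\le2/\psi(K)$.

For (iii), note that a hyperplane section of $K$ has at most half the area of $\partial K$. So a slab of width $d$ has $\mu_K$-measure at most $ds/2$. Apply (i) to the two sides of a slab around a bisecting hyperplane, and let $d\to0$.
\end{proof}

\subsection{Volumes of parallel bodies}

Define the inner parallel body $K_0=\{x:x+2\B\subseteq K\}$.

\begin{proposition}\label{prop:tube}
Suppose that $s\le1/4$. Then $\vol(K_0)\ge(1-2s)\vol(K)$. Moreover, for every convex body $L\subseteq K$ and every measurable $\varphi\ge0$,
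\[
\int_{\R^n\setminus L}\varphi(\dist(x,L))\,dx\le s\vol(K)\int_0^\infty\varphi(t)e^t\,dt.
\]
\end{proposition}

\begin{proof}
We use the coarea formula and the monotonicity of surface area under inclusion of convex sets. The level sets of $\dist(\cdot,\partial K)$ inside $K$ bound convex subsets of $K$. Hence $\vol(K\setminus K_0)\le2\vol_{n-1}(\partial K)$.

Let $V(t)=\vol(K+t\B)$. By the Brunn--Minkowski inequality $\log V$ is concave, so $V'(t)\le sV(t)\le s\vol(K)e^{st}$. The set $\{\dist(\cdot,L)=t\}$ is the boundary of $L+t\B\subseteq K+t\B$, and so its area is at most $V'(t)$.
\end{proof}

\section{The rounding kernel}\label{sec:kernel}

Let $b$ be the density of the sum of three independent uniform variables on $[-1/2,1/2]$. Explicitly,
\[
b(t)=\begin{cases}3/4-t^2,&|t|\le1/2,\\ (3/2-|t|)^2/2,&1/2\le|t|\le3/2,\\ 0,&\text{otherwise.}\end{cases}
\]
For $y\in\R^n$, and for $z,z'\in\Z^n$, set
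\[
R_y(z)=\prod_{i=1}^nb(z_i-y_i),\qquad w_y(z,z')=\min\{R_y(z),R_y(z')\}.
\]
If $y_i=k+u$ with $k\in\Z$ and $|u|\le1/2$, then the $i$th factor gives the points $k-1$, $k$, $k+1$ the weights
\begin{equation}\label{eq:three}
\tfrac12\bigl(\tfrac12-u\bigr)^2,\qquad\tfrac34-u^2,\qquad\tfrac12\bigl(\tfrac12+u\bigr)^2.
\end{equation}
These sum to $1$, have mean $y_i$, and the middle one is at least $1/2$. Thus $R_y$ is a product probability measure on $\Z^n$ with mean $y$. Since $b$ is a density, we also have
\begin{equation}\label{eq:unit}
\int_{\R^n}R_y(z)\,dy=1\qquad\text{for every }z\in\Z^n.
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $y,y'\in\R^n$ and $Z\sim R_y$.
\begin{enumerate}
\item[(i)] $d_{TV}(R_y,R_{y'})\le2|y-y'|$.
\item[(ii)] For every $h:\Z^n\to\R$, we have $\Var h(Z)\le\sum_{\{z,z'\}}w_y(z,z')(h(z)-h(z'))^2$, where the sum is over all edges.
\item[(iii)] For every convex Lipschitz function $\varphi$, we have $\E\varphi(Z)\le\E\varphi(y+2G)$.
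\item[(iv)] $\Prob[Z\in K]\le\exp(-\dist(y,K)^2/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\sqrt b$ is $2^{-1/2}$-Lipschitz. For $a,a'\in\R$, at most six integers $k$ have $b(k-a)+b(k-a')>0$. Therefore
\[
\sum_k\Bigl(\sqrt{b(k-a)}-\sqrt{b(k-a')}\Bigr)^2\le3(a-a')^2,
\]
and Fact~\ref{fact:hellinger} applies.

(ii) In one dimension, the variance is at most $\E(h(Z)-h(k))^2$, with $k$ as in \eqref{eq:three}. This equals the stated sum, because the middle weight is the largest. The general case follows by tensorization (Fact~\ref{fact:poincare}).

(iii) The coordinates of $Z-y$ are independent, centred, and at most $3/2$ in absolute value. Apply Fact~\ref{fact:gauss} to each in turn.

(iv) Each coordinate of $Z$ lies in an interval of length $2$. Apply Fact~\ref{fact:hoeffding} in the direction from $y$ to the nearest point of $K$.
\end{proof}

We next single out the points whose rounding is likely to stay well inside $K$. Assuming $s\le1/4$, put
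\[
g(x)=\dist(x,K_0),\qquad\Delta(y)=\E\,g(y+2G),\qquad D=\{y\in K_0:\Delta(y)\le1/48\}.
\]
The functions $g$ and $\Delta$ are convex and $1$-Lipschitz, so $D$ is compact and convex. Every point with $g\le2$ lies in $K$. By Markov's inequality and Lemma~\ref{lem:kernel}(iii),
\begin{equation}\label{eq:exit}
R_y(g>1)\le\Delta(y).
\end{equation}
Let $\nu=\int R_y\,d\mu_D(y)$ be the law of the rounding of a uniform point of $D$.

\begin{lemma}\label{lem:core}
There is an absolute constant $s_0\in(0,1/4]$ such that the following hold whenever $s\le s_0$.
\begin{enumerate}
\item[(i)] $\vol(D)\ge(1-Cs)\vol(K)\ge\vol(K)/2$, and $\int\Delta\,d\mu_D\le Cs$.
\item[(ii)] $(1-Cs)\vol(K)\le|\Omega|\le(1+Cs)\vol(K)\le2\vol(K)$.
\item[(iii)] $d_{TV}(\nu,\pi)\le Cs$.
\end{enumerate}
\end{lemma}

\begin{proof}
A separating half-space and the Gaussian tail bound give $\Prob[x-2G\in K_0]\le e^{-g(x)^2/8}$. Hence, by Proposition~\ref{prop:tube},
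\[
\int_{K_0}\Delta(y)\,dy=\int_{\R^n}g(x)\,\Prob[x-2G\in K_0]\,dx\le Cs\vol(K).
\]
Part (i) follows from Markov's inequality and the bound on $\vol(K_0)$.

By \eqref{eq:unit}, Lemma~\ref{lem:kernel}(iv) and Proposition~\ref{prop:tube},
\[
|\Omega|=\int_{\R^n}R_y(\Omega)\,dy\le\int_{\R^n}e^{-\dist(y,K)^2/2}\,dy\le(1+Cs)\vol(K).
\]
Equation \eqref{eq:unit} also shows that $\nu(z)\le1/\vol(D)$ for every $z$. By \eqref{eq:exit} and (i), we have $\nu(\Omega)\ge1-Cs$. Thus $|\Omega|\ge(1-Cs)\vol(D)$, which completes (ii).

Finally, for $z\in\Omega$ we have $\pi(z)=1/|\Omega|\ge(1-Cs)/\vol(D)\ge(1-Cs)\nu(z)$. Together with $\nu(\Omega)\ge1-Cs$, this proves (iii).
\end{proof}

Comparisons of $|\Omega|$ with volume and surface area are a classical subject, and a sharper lower bound than that in (ii) is due to Bokowski, Hadwiger and Wills~\cite{BHW72}; see also~\cite{HW07}. The crude form above is enough for us.

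\section{Quantiles under rounding}\label{sec:quantiles}

In this section we bound the spread of a function under $R_y$ by its variation along edges inside $K$. Assume that $s\le s_0$, and define the cutoff
\[
\chi(z)=\min\bigl\{1,\max\{0,2-g(z)\}\bigr\}.
\]
It equals $1$ where $g\le1$, and it vanishes outside $K$. Although $\chi$ may change along all $2n$ edges at a point, the total cost of these changes does not grow with $n$.

\begin{lemma}\label{lem:cutoff}
For every $y\in\R^n$,
\[
\sum_{\{z,z'\}}w_y(z,z')\bigl(\chi(z)-\chi(z')\bigr)^2\le\Delta(y).
\]
\end{lemma}

\begin{proof}
Charge each edge on which $\chi$ is not constant to the endpoint $z$ with the smaller value of $\chi$. Then $g(z)>1$. Fix a subgradient $p$ of $g$ at $z$, so that $|p|\le1$. If $\{z,z'\}$ is charged to $z$, then by convexity
\[
0<\chi(z')-\chi(z)\le g(z)-g(z')\le\langle p,z-z'\rangle.
\]
Thus at most one of the two edges at $z$ in direction $i$ is charged to $z$, and its squared increment is at most $p_i^2$. Since $w_y(z,z')\le R_y(z)$, the total charge at $z$ is at most $R_y(z)|p|^2\le R_y(z)$. Sum over the points with $g(z)>1$ and use \eqref{eq:exit}.
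\end{proof}

Now fix $f:\Omega\to[0,1]$, and extend it by $0$ to $\Z^n$. Define its local energy $e(y)\ge0$ and its quantiles $q_y(\eta)$, for $0<\eta<1$, by
\[
e(y)^2=\sum_{\{z,z'\}\in E(\Omega)}w_y(z,z')\bigl(f(z)-f(z')\bigr)^2,\qquad q_y(\eta)=\min\{t:R_y(f\le t)\ge\eta\}.
\]
Note that only edges inside $\Omega$ contribute to $e(y)$. Let $F(y)=q_y(1/2)$ be the median.

\begin{lemma}\label{lem:quantile}
Let $y\in D$. If $\eta>0$ and $12\Delta(y)\le\eta\le1/2$, then
\begin{equation}\label{eq:gap}
q_y(1-\eta)-q_y(\eta)\le\frac{4e(y)}{\sqrt\eta}.
\end{equation}
Consequently,
\begin{equation}\label{eq:local}
q_y(3/4)-q_y(1/4)\le8e(y)\qquad\text{and}\qquad\sum_zR_y(z)\,|f(z)-F(y)|\le6e(y)+12\Delta(y).
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha=q_y(\eta)$ and $\beta=q_y(1-\eta)$. We may assume that $\alpha<\beta$. Let $\tilde f$ be the function $(f-\alpha)/(\beta-\alpha)$ truncated to $[0,1]$, and put $h=\chi\tilde f$. Each of the events $\{\tilde f=0\}$ and $\{\tilde f=1\}$ has $R_y$-probability at least $\eta$. Hence $R_y(h=0)\ge\eta$ and, by \eqref{eq:exit}, $R_y(h=1)\ge\eta-\Delta(y)\ge\eta/2$. It follows that
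\[
\Var_{R_y}h\ge\min_m\Bigl(\eta m^2+\frac\eta2(1-m)^2\Bigr)=\frac\eta3.
\]

To bound the variance from above, label the ends of an edge so that $\chi(z)\ge\chi(z')$, and write
\[
h(z)-h(z')=\chi(z')\bigl(\tilde f(z)-\tilde f(z')\bigr)+\bigl(\chi(z)-\chi(z')\bigr)\tilde f(z).
\]
The first term vanishes unless $\chi(z')>0$. In that case the edge belongs to $E(\Omega)$, and the term is at most $|f(z)-f(z')|/(\beta-\alpha)$ in absolute value. Lemmas~\ref{lem:kernel}(ii) and~\ref{lem:cutoff} now give
\[
\frac\eta3\le\frac{2e(y)^2}{(\beta-\alpha)^2}+2\Delta(y)\le\frac{2e(y)^2}{(\beta-\alpha)^2}+\frac\eta6.
\]
So $(\beta-\alpha)^2\le12e(y)^2/\eta$, which proves \eqref{eq:gap}.

Since $12\Delta(y)\le1/4$ on $D$, we may take $\eta=1/4$. This gives the first bound in \eqref{eq:local}. For the second, recall that the law of $f$ under $R_y$ is the law of $q_y(\eta)$ for a uniform $\eta\in(0,1)$. Therefore
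\[
\sum_zR_y(z)|f(z)-F(y)|=\int_0^{1/2}\bigl(q_y(1-\eta)-q_y(\eta)\bigr)\,d\eta.
\]
Bound the integrand by $1$ for $\eta<12\Delta(y)$, and by \eqref{eq:gap} elsewhere.
\end{proof}

\section{A weak Poincar\'e inequality on the integer points}\label{sec:poincare}

We now combine the local estimate with the isoperimetric inequality on the convex body $D$.

\begin{lemma}\label{lem:weak}
If $s\le s_0$, then every $f:\Omega\to[0,1]$ satisfies
\[
\inf_{m\in\R}\E_\pi|f-m|\le\frac{C}{\psi(K)}\sqrt{Q(f)}+Cs.
\]
\end{lemma}

\begin{proof}
We keep the notation of Section~\ref{sec:quantiles}. For $t\in\R$, partition $D$ into the three sets
\begin{align*}
A_t&=\{y\in D:R_y(f\le t)\ge3/4\},\\
B_t&=\{y\in D:R_y(f\le t)<1/4\},\\
N_t&=\{y\in D:q_y(1/4)\le t<q_y(3/4)\}.
\end{align*}
If $y\in A_t$ and $y'\in B_t$, then $d_{TV}(R_y,R_{y'})>1/2$. So $|y-y'|>1/4$ by Lemma~\ref{lem:kernel}(i). Proposition~\ref{prop:iso}(i) then gives
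\[
\min\{\mu_D(A_t),\mu_D(B_t)\}\le\frac4{\psi(D)}\,\mu_D(N_t).
\]
Within $D$ we have $\{F\le t\}\subseteq A_t\cup N_t$ and $\{F>t\}\subseteq B_t\cup N_t$. Also $1+4/\psi(D)\le C/\psi(K)$, by Lemma~\ref{lem:core}(i) and parts (ii) and (iii) of Proposition~\ref{prop:iso}. Let $m\in[0,1]$ be a median of $F$ under $\mu_D$. Then
\begin{align*}
\int|F-m|\,d\mu_D&=\int_\R\min\{\mu_D(F\le t),\,\mu_D(F>t)\}\,dt\\
&\le\frac C{\psi(K)}\int_\R\mu_D(N_t)\,dt
=\frac C{\psi(K)}\int\bigl(q_y(3/4)-q_y(1/4)\bigr)\,d\mu_D(y).
\end{align*}
Using both bounds in \eqref{eq:local}, and then Lemma~\ref{lem:core}(i), we obtain
\begin{equation}\label{eq:nu}
\E_\nu|f-m|\le\int\bigl(6e+12\Delta+|F-m|\bigr)\,d\mu_D\le\frac C{\psi(K)}\int e\,d\mu_D+Cs.
\end{equation}

By \eqref{eq:unit}, each edge satisfies $\int w_y(z,z')\,dy\le1$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:core} therefore give
\[
\Bigl(\int e\,d\mu_D\Bigr)^2\le\int e^2\,d\mu_D\le\frac{|\Omega|}{\vol(D)}\,Q(f)\le4Q(f).
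\]
Finally, $|f-m|\le1$, so by Lemma~\ref{lem:core}(iii) we may replace $\nu$ by $\pi$ in \eqref{eq:nu} at an additive cost of $Cs$.
\end{proof}

\section{Mixing time of the two walks}\label{sec:mixing}

The next theorem implies Theorem~\ref{thm:intro}, because $s\le n/r$ when $K$ contains a ball of radius $r$.

\begin{theorem}\label{thm:main}
Let $K\subset\R^n$ be a convex body containing an integer point, and let $\mu_0$ be an $M$-warm distribution on $\Omega$. For the lattice walk and for lattice coordinate Hit-and-Run, the distribution $\mu_t$ after $t\ge1$ steps satisfies
\[
d_{TV}(\mu_t,\pi)\le\frac C{\psi(K)}\sqrt{\frac{Mn}t}+CM\,s(K).
\]
\end{theorem}

\begin{proof}
If $s>s_0$, the bound is trivial for $C\ge1/s_0$. So assume $s\le s_0$. Let $T$ be $P$ or $H$, and let $h_t=\mu_t/\pi$. Then $h_t=T^th_0$, so $0\le h_t\le M$, and $\E_\pi h_0^2\le M$. The spectrum of $T$ lies in $[0,1]$, where $\lambda^{2t}(1-\lambda)\le1/(2t)$. By Lemma~\ref{lem:dirichlet},
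\[
Q(h_t)\le4n\,\langle h_0,T^{2t}(I-T)h_0\rangle\le\frac{2nM}t.
\]
Lemma~\ref{lem:weak}, applied to $h_t/M$, gives
\[
\inf_m\E_\pi|h_t-m|\le\frac C{\psi(K)}\sqrt{\frac{Mn}t}+CMs.
\]
Since $\E_\pi h_t=1$, we have $|m-1|\le\E_\pi|h_t-m|$ for every $m$. Hence $d_{TV}(\mu_t,\pi)=\frac12\E_\pi|h_t-1|\le\E_\pi|h_t-m|$, and the theorem follows.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{The number of steps}

\begin{theorem}\label{thm:time}
There are absolute constants $s_1,c_0>0$ with the following property. For every convex body $K\subset\R^n$ with $s(K)\le s_1$, there is a $2$-warm start from which the lattice walk satisfies $d_{TV}(\mu_t,\pi)\ge c_0$ for all $t\le c_0n/\psi(K)^2$.
\end{theorem}

\begin{proof}
Write $\psi=\psi(K)$, and take $s_1\le s_0$. Let $u$ be the function given by Theorem~\ref{thm:milman} for $K$, normalized so that $\int u\,d\mu_K=0$. By Fact~\ref{fact:poincare}, $\int u^2\,d\mu_K\le4/\psi^2$. Let $\phi$ be the function $c_1\psi u/8$ truncated to $[-1,1]$. It is $\psi$-Lipschitz. Since $\max\{|x|-1,0\}\le x^2$, the truncation changes the function by at most $c_1^2/16$ in $L^1(\mu_K)$. Thus $\inf_m\int|\phi-m|\,d\mu_K\ge c_1^2/8-c_1^2/16$, and so
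\[
\Var_{\mu_K}\phi\ge c_2:=c_1^4/256.
\]
Let $\xi$ have density $\prod_ib(x_i)$ and be independent of $G$. For $z\in\Z^n$, define
\[
v(z)=\E\,\phi(z+\xi+G).
\]
We show that $v$ has large variance and small energy.

Let $Z_0\sim\pi$ be independent of $\xi$ and $G$. The vector $X=Z_0+\xi+G$ has density $p(x)/|\Omega|$, where $p(x)=\E R_{x-G}(\Omega)\le1$. If $Z\sim R_{x-G}$ conditionally on $G$, then Fact~\ref{fact:hoeffding} gives $\E e^{\lambda\langle\theta,Z-x\rangle}\le e^{\lambda^2}$ for every unit vector $\theta$. Hence $p(x)\le\exp(-\dist(x,K)^2/4)$. By Proposition~\ref{prop:tube} and Lemma~\ref{lem:core}(ii), the law of $X$ is within $Cs$ of $\mu_K$ in total variation. Therefore $\Var\phi(X)\ge c_2-Cs$.

Now $\xi+G$ is a sum of three uniform vectors on a unit cube and one Gaussian vector. By Fact~\ref{fact:poincare} and Proposition~\ref{prop:iso}(iii), $\Var\phi(z+\xi+G)\le4\psi^2\le4s^2$ for each $z$. The law of total variance gives
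\[
\Var_\pi v\ge c_2-Cs-4s^2\ge c_2/2,
\]
provided that $s_1$ is small enough.

Next, shifting the Gaussian density gives
\[
v(z+e_i)-v(z)=\int_0^1\E\Bigl[\partial_i\phi(z+\xi+G)\,e^{\tau G_i-\tau^2/2}\Bigr]\,d\tau.
\]
We have $\E e^{2\tau G_i-\tau^2}=e^{\tau^2}\le3$. By the Cauchy--Schwarz inequality, the square of the left side is at most $3\,\E(\partial_i\phi(z+\xi+G))^2$. Summing over $i$, we get $Q(v)\le3\psi^2$.

Let $\bar v=v-\E_\pi v$, so that $|\bar v|\le2$, and start the walk from the density $h_0=1+\bar v/2$. This start is $2$-warm, and $h_t-1=P^t\bar v/2$. Using $1-\lambda^t\le t(1-\lambda)$ on the spectrum of $P$, together with Lemma~\ref{lem:dirichlet}, we obtain
\[
8\,d_{TV}(\mu_t,\pi)\ge\langle\bar v,P^t\bar v\rangle\ge\Var_\pi v-\frac{t\,Q(v)}{4n}\ge\frac{c_2}2-\frac{3t\psi^2}{4n}.
\]
The theorem follows with $c_0=c_2/32$.
\end{proof}

\subsection{The radius}

\begin{theorem}\label{thm:radius}
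For all integers $n\ge8$ and $r\ge1$, there is a polytope $K\subset\R^n$ with $2n-2$ facets, containing a ball of radius $r$, for which both walks have the following properties.
\begin{enumerate}
\item[(i)] From some $2$-warm start, $d_{TV}(\mu_t,\pi)\ge c\min\{1,n^2/r^2\}$ for all $t$.
\item[(ii)] Every connected component has $\pi$-measure at most $\max\{2/n,\,48e^{-n/(20r)}\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $N=n^2$ and $U=4Nr$. Let $K$ consist of the points $(x_1,x_2,y)\in\R^2\times\R^{n-2}$ with
\[
|x_1-x_2|\le\frac{x_1+x_2}N,\qquad0\le y_j\le U-x_1-x_2\quad(1\le j\le n-2).
\]
Consider the point with all coordinates equal to $U/4$. It satisfies each constraint with slack at least $2r$, and each constraint has a normal vector of length at most $2$. So $K$ contains a ball of radius $r$.

Call $u=x_1+x_2$ the \emph{level} of an integer point. Level $u\in\{0,\dots,U\}$ contains $a(u)(U+1-u)^{n-2}$ points, where $a(u)\le u/N+1$ counts the integers $d\equiv u\pmod2$ with $|d|\le u/N$. At a level $u\le N-1$ we must have $x_1=x_2$. Hence the odd levels $u\le N-1$ are empty, and neither walk can enter or leave an even level $u\le N-2$. We call these even levels \emph{frozen}; each has $a(u)=1$.

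Give each integer point the weight $(U+1)^{-(n-2)}$, and set
\[
\beta=\frac{n-2}{U+1},\qquad\sigma=N\beta\in\Bigl[\frac n{10r},\frac n{4r}\Bigr].
\]
The weight of level $u$ is at most $a(u)e^{-\beta u}$ and at least $a(u)(1-\beta u)$. So the total weight is at most
\[
W:=\sum_{u\ge0}\Bigl(\frac uN+1\Bigr)e^{-\beta u}\le\frac N{\sigma^2}+\frac N\sigma+1\le\frac{3N}{\sigma\min\{1,\sigma\}}.
\]
Each even level $u\le\min\{N-2,N/(2\sigma)\}$ has weight at least $1/2$. Thus the frozen levels have total weight at least
\[
W_0:=\frac N{8\max\{1,\sigma\}}.
\]
It follows that the frozen levels together have measure at least $W_0/W\ge\min\{1,\sigma\}^2/24$, while each one has measure at most $1/W_0\le2/n\le1/4$.

We can therefore choose a union $A$ of frozen levels with $\min\{1,\sigma\}^2/24\le\pi(A)\le1/2$. The distribution $\pi(\,\cdot\mid\Omega\setminus A)$ is $2$-warm, and the walks started from it never visit $A$. This proves (i).

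For (ii) we may assume $\sigma\ge1$, since otherwise the bound exceeds $1$. The levels $u\ge N-1$ have total weight at most
\[
e^{-\beta(N-1)}\sum_{j\ge0}\Bigl(\frac jN+2\Bigr)e^{-\beta j}\le2We^{-\sigma/2}\le48\,W_0\,e^{-\sigma/2}.
\]
Every component lies either in their union or in a single frozen level, and (ii) follows.
\end{proof}

\appendix

\section{Standard inequalities}

\begin{fact}[Hoeffding; see~{\cite[Chapter 2]{BLM13}}]\label{fact:hoeffding}
Let $X\in\R^n$ have independent centred coordinates, each lying in an interval of length $2$, and let $\theta$ be a unit vector. Then $\E e^{\lambda\langle\theta,X\rangle}\le e^{\lambda^2/2}$ for all $\lambda\in\R$. In particular, $\Prob[\langle\theta,X\rangle\ge t]\le e^{-t^2/2}$ for $t\ge0$.
\end{fact}

\begin{fact}[Hellinger distance]\label{fact:hellinger}
If $p=\bigotimes_ip_i$ and $q=\bigotimes_iq_i$ are probability measures on $\Z^n$, then
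\[
d_{TV}(p,q)^2\le\sum_i\sum_k\Bigl(\sqrt{p_i(k)}-\sqrt{q_i(k)}\Bigr)^2.
\]
\end{fact}

\begin{proof}
By the Cauchy--Schwarz inequality, $d_{TV}(p,q)^2\le\sum_z(\sqrt{p(z)}-\sqrt{q(z)})^2=2(1-\prod_i\rho_i)$, where $\rho_i=\sum_k\sqrt{p_i(k)q_i(k)}\in[0,1]$. Now use $1-\prod_i\rho_i\le\sum_i(1-\rho_i)$.
\end{proof}

\begin{fact}[Variance bounds; see~{\cite[Chapter 3]{BLM13}} and~\cite{Mil09}]\label{fact:poincare}
For a function $h$ of independent random variables, $\Var h\le\sum_i\E\Var_ih$, where $\Var_i$ is the variance in the $i$th variable with the others fixed. The standard Gaussian measure and the uniform measure on a unit interval satisfy $\Var u\le\E(u')^2$ for Lipschitz $u$. For a convex body $L$, Cheeger's inequality gives $\Var_{\mu_L}u\le4\psi(L)^{-2}\int|\nabla u|^2\,d\mu_L$.
\end{fact}

\begin{fact}[Comparison with a Gaussian]\label{fact:gauss}
Let $X$ be a centred real random variable with $|X|\le3/2$, and let $\gamma$ be a standard Gaussian variable. Then $\E\varphi(X)\le\E\varphi(2\gamma)$ for every convex Lipschitz $\varphi:\R\to\R$.
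\end{fact}

\begin{proof}
Let $\varepsilon$ be the sign of $\gamma$. Bounding $\varphi$ by its chord on $[-3/2,3/2]$ gives $\E\varphi(X)\le\E\varphi(3\varepsilon/2)$. Put $a=3/(2\E|\gamma|)$, so that $a\le2$ and $\E[a\gamma\mid\varepsilon]=3\varepsilon/2$. By Jensen's inequality, $\E\varphi(3\varepsilon/2)\le\E\varphi(a\gamma)$. The last expression is an even convex function of $a$, and so it is at most $\E\varphi(2\gamma)$.
\end{proof}

\end{document}
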